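# Guaranteed single-mode coupling with two steering mirrors for urban free-space quantum key distribution

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:**

Daylight quantum key distribution benefits from a single-mode receiver, which admits the least sky background but is very sensitive to turbulence. The performance of tracking on such links has so far been estimated from beam-size rules or approximate wavefront models. Here it is bounded rigorously for any number of Kolmogorov phase screens, with diffraction, scintillation and finite apertures included. With two ideal steering mirrors in the receiver and no clipping, the mean coupling is at least $[(4-s)/(4+s)]^2$ for $s<4$, where $s$ is at most 0.237 times the Rytov variance for a confocal beam. This bound is exact to first order, while the untracked beam cannot exceed $1/(1+6s)$. Bounds are also proved for pre-compensation in the emitter and for the probability of fades. At 850 nm and with an 8 cm receiver, the guaranteed couplings are 85 % and 57 % at the two distances previously given as limits of receiver compensation.

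## 1.- Introduction

Quantum key distribution (QKD) over free space can connect buildings in a city without laying fiber. In daylight the receiver needs a narrow field of view, so the beam deflections caused by turbulence must be tracked.

Carrasco-Casado et al. [1] compared pre-compensation in the emitter with compensation in the receiver, for a system with 62.5 μm fibers. They recommended the second technique as long as the long-term beam diameter fits inside the receiver aperture. For 8 cm and 850 nm this gives 2.45 km at $C_n^2=10^{-15}$ m$^{-2/3}$ and 1.65 km at $10^{-14}$ m$^{-2/3}$. The rule does not say how much light enters the fiber after correction.

Receivers with two fast-steering mirrors (FSMs) have since been built [2]. A recent one coupled 61 % of the signal into multimode fiber over 2 km [3]. Current link models multiply separate factors for collection, phase aberration and scintillation [4], adopt a parametric law for the transmittance [5], or use the long-term beam size in strong turbulence [6]. Closest to the present work, Kravtsov et al. [7] treated a single-mode link by expanding the phase distortion to second order, and Kravtsov [8] modeled the mean power in each mode along an extended path. The benefit of removing tilt from a single pupil is classical [9]. It is usually converted into an efficiency by the Maréchal approximation, the exponential of minus the residual phase variance. We know of no earlier proof of such a gain for a thick medium with scintillation.

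This paper supplies that proof for both techniques. Section 2 relates coupling to key rate, and section 3 defines the link. Section 4 separates beam wander exactly from the remaining distortion and bounds the latter. Section 5 gives the guarantees and evaluates them for urban links. The work is theoretical, and all numerical results follow from closed formulas.

## 2.- Achieving high key rates in daylight

Diffuse background grows with the number of accepted spatial modes, so a single-mode fiber minimizes it. The quantity that remains to be controlled is the mean coupling efficiency.

To see this, consider decoy-state BB84. Its asymptotic rate per pulse is at least $\frac12\{\mu e^{-\mu}Y_1[1-h(e_1)]-f_{\rm EC}\,Q\,h(e)\}$ [10]. Here $\mu$ is the mean photon number, $Y_1$ and $e_1$ are the single-photon yield and error rate, $Q$ and $e$ are the signal gain and error rate, $h$ is the binary entropy, and $f_{\rm EC}$ is the error-correction inefficiency.

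Let $T$ be the mean overall transmittance, $Y_0$ the background click probability and $e_d$ the polarization error. In the usual detection model, whatever the fading, $Y_1\ge T$ and $e_1\le e_d+Y_0/2T$. Wrong and right detections have probabilities at most $e_d\mu T+Y_0/2$ and $(1-e_d)\mu T+Y_0/2$, and $Qh(e)$ increases with both. For $e_d+Y_0/2T\le1/2$, the rate is therefore at least

$$\frac12\left\{\mu e^{-\mu}T\Big[1-h\Big(e_d+\frac{Y_0}{2T}\Big)\Big]-f_{\rm EC}(\mu T+Y_0)\,h\Big(\frac{e_d\mu T+Y_0/2}{\mu T+Y_0}\Big)\right\}.\tag{1}$$

## 3.- The free-space link

The emitter (Alice) is at $z=0$ and the receiver (Bob) at $z=L$. The wavenumber is $k$. Alice sends a normalized Gaussian beam whose vacuum profile is $g_z(x)$, $x\in\mathbb R^2$, and Bob's fiber mode is matched to $g_L$.

Turbulence is described by the standard multiple phase-screen model [11]. Screens $e^{iB_j(x)}$ at $0<z_1<\dots<z_n<L$ alternate with paraxial diffraction, giving a unitary propagator $U$. The $B_j$ are independent centered Gaussian fields, defined up to additive constants, with structure functions

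$$\mathcal D_j(x)=\int|e^{i\kappa\cdot x}-1|^2\,\nu_j(d\kappa),\qquad \nu_j(d\kappa)=2\pi k^2\,0.033\,c_j\,|\kappa|^{-11/3}d^2\kappa .$$

Here $c_j$ is the integral of $C_n^2$ over slab $j$. No constant below depends on $n$, so the slabs may be arbitrarily thin.

At screen $j$ the vacuum intensity is $I_j=(2/\pi w_j^2)e^{-2|x|^2/w_j^2}$. The main parameter is

$$s=\sum_j s_j,\qquad s_j=\gamma k^2c_jw_j^{5/3},\qquad \gamma=\frac{2\pi^2(0.033)\Gamma(1/6)}{5\cdot4^{5/6}}=0.2284\ldots\tag{2}$$

In the variable $t=|\kappa|^2w_j^2/4$, the radial part of $\nu_j$ is $5s_jt^{-11/6}dt/\Gamma(1/6)$. Hence

$$\int(1-e^{-t})\,d\nu_j=6s_j,\qquad \int te^{-t}\,d\nu_j=5s_j,\qquad \int t^2e^{-t}\,d\nu_j=\tfrac56s_j.\tag{3}$$

Steering is represented by $(D_{X,P}f)(x)=e^{iP\cdot x}f(x-X)$. One FSM sets the direction $P/k$, and two FSMs set both $X$ and $P$. Let $\chi_A,\chi_B$ be the indicator functions of the apertures, with radii $R_A,R_B\le\infty$. Apart from extinction and component losses, the coupling is

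$$\eta=\big|\langle\chi_BD_{X,P}\,g_L,\;U\chi_AD_{0,p}\,g_0\rangle\big|^2 .$$

Three cases are compared:

- **No tracking.** $\eta_0$ is the value at $p=X=P=0$.
- **Pre-compensation in the emitter.** Each terminal has one FSM, and $\eta_E$ is the supremum over $p$ and $P$ with $X=0$.
- **Compensation in the receiver.** Bob has two FSMs, and $\eta_R$ is the supremum over $X$ and $P$ with $p=0$.

The trackers are thus ideal: they maximize the coupled power of a beacon at the signal wavelength. By reciprocity, this coupling can be measured at either terminal [12].

## 4.- Influence of turbulence on the coupled signal

### The untracked link

**Proposition 1.** *Without clipping, $e^{-6s}\le \mathbb E\eta_0\le1/(1+6s)$.*

*Proof.* Expand the projector on $g_0$ in the operators $D_{X,P}$. Diffraction transports their labels along straight rays, and $\mathbb E[e^{iB_j}D_{X,P}e^{-iB_j}]=e^{-\mathcal D_j(X)/2}D_{X,P}$. This gives a form of the classical second-moment solution [13]:

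$$\mathbb E\eta_0=\int\exp\Big[-\tfrac12\sum_j\mathcal D_j(X+z_jP/k)\Big]\,\frac{|\langle g_0,D_{X,P}g_0\rangle|^2}{(2\pi)^2}\,d^2X\,d^2P .$$

The last factor is a probability density under which $X+z_jP/k$ has density $I_j*I_j$. By (3), the exponent is $-6\sum s_jZ_j$. Each $Z_j$ has the law of $Z=u^{5/6}/\Gamma(11/6)$, with $u$ exponential of mean one.

Let $F(y)=e^{-6sy}$. Convexity gives $F(1)\le\mathbb E\eta_0\le\mathbb EF(Z)$. The difference $Z-u$ has mean zero and changes sign once, from positive to negative, at a point $u_0$. Therefore
$$F(Z)-F(u)\le F'(Z)(Z-u)\le F'(u_0)(Z-u).$$
Averaging gives $\mathbb EF(Z)\le\mathbb EF(u)=1/(1+6s)$. ∎

### Separating beam wander

For each launch direction $p$, define a *guiding ray* starting at $(X,P)=(0,p)$. Between screens it has slope $P/k$. It meets screen $j$ at a point $X_j$, where $P$ increases by
$$q_j=\nabla(I_j*B_j)(X_j).$$
Carrying a Gaussian along a ray is a familiar semiclassical device [14]. Here it serves as an exact change of frame.

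The screens seen from the ray are $\tilde B_j(x)=B_j(x+X_j)$. Their residual parts are
$$N_j(x)=\tilde B_j(x)-(I_j*\tilde B_j)(0)-q_j\cdot x .$$
Up to constant phases, diffraction carries $D_{X,P}$ along the ray, and $e^{iB_j}D_{X_j,P}=D_{X_j,P+q_j}e^{iN_j}$. Consequently, for every medium and every $p$,

$$UD_{0,p}\,g_0=e^{i\alpha}D_{X_L,P_L}\tilde Ug_0,\tag{4}$$

where $\tilde U$ is the propagator with screens $N_j$ and $\alpha$ is real.

For fixed $p$, the point $X_j$ depends only on earlier screens. Each screen has stationary increments, so $\tilde B=(\tilde B_j)$ has the same law as $B=(B_j)$. The loss that remains after following the ray is measured by

$$\ell=1-\mathrm{Re}\,\langle g_L,\tilde Ug_0\rangle\in[0,2],$$

which is a function of $\tilde B$ alone.

### The residual distortion of one screen

For fixed $p$, the covariance of $N_j$ is $\int r_\kappa(x)\overline{r_\kappa(y)}\,d\nu_j$, with
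$$r_\kappa(x)=e^{i\kappa\cdot x}-e^{-t/2}(1+i\kappa\cdot x).$$
Write $g=g_{z_j}$. Define a function $V\ge0$, which grows at most quadratically, and a positive operator $C$ by

$$V(x)=\frac1{2s_j}\int|r_\kappa(x)|^2d\nu_j,\qquad \langle\psi,C\psi\rangle=\frac1{s_j}\int|\langle r_\kappa g,\psi\rangle|^2d\nu_j .$$

**Lemma 1.** *We have $\langle g,Vg\rangle=1/2$, $Cg=0$, $\|C\|\le0.3$ and $\|Vg\|\le0.69$.*

*Proof.* Use Laguerre–Gauss modes with circular indices $n_\pm$, order $m=n_++n_-$ and angular momentum $n_+-n_-$. The power of $e^{i\kappa\cdot x}g$ is distributed over $n_+$ and $n_-$ as two independent Poisson variables of mean $t/2$. The vector $r_\kappa g$ is its projection on orders $m\ge2$. Thus $Cg=0$ and $\|r_\kappa g\|^2=1-e^{-t}-te^{-t}$. By (3), $\operatorname{tr}C=2\langle g,Vg\rangle=1$.

Order $m$ contributes $\pi_m=5\Gamma(m-5/6)/[\Gamma(1/6)\,m!]$ to this trace, so $\pi_2=5/12$. The even orders together contribute
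$$\frac1{2s_j}\int(1-e^{-t})^2d\nu_j=3(2-2^{5/6})<0.655 .$$
By isotropy, $C$ is block diagonal in angular momentum, and each block contains orders of one parity. Within an order the angular momenta have binomial weights. These are at most $1/2$ for $m=2$ and at most $3/8$ for $m\ge3$. An even block therefore has trace below $\frac5{24}+\frac38(0.655-\frac5{12})<0.3$, and an odd block has trace below $\frac38\cdot\frac7{12}<0.3$. This bounds $\|C\|$.

Finally, put $u=2|x|^2/w_j^2$, which has density $e^{-u}$ under $I_j$. The average of $|r_\kappa|^2$ over the direction of $\kappa$ is
$$1+e^{-t}(1+tu)-2e^{-t/2}(1-2t\partial_t)J_0(\sqrt{2tu}).$$
Insert $u=1-L_1(u)$ and $J_0(\sqrt{2tu})=e^{-t/2}\sum_m(t/2)^mL_m(u)/m!$, where the $L_m$ are the orthonormal Laguerre polynomials. The coefficient of $L_1$ is $-t^2e^{-t}$. For $m\ge2$ the coefficient of $L_m$ is $2(2m-1-t)e^{-t}(t/2)^m/m!$. Integration over $\nu_j$ gives $2V=\sum d_mL_m$, with
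$$d_0=1,\qquad d_1=-\tfrac56,\qquad d_m=2^{1-m}(m-\tfrac16)\pi_m\quad(m\ge2).$$
Here $d_2=55/144$, $d_3<0.115$, and $d_{m+1}<d_m/2$ for $m\ge2$. Hence $4\|Vg\|^2=\sum d_m^2<1.86$. ∎

### The residual distortion of the whole path

**Proposition 2.** *For fixed $p$ and any $s>0$,*

$$\mathbb E\ell\le\frac{2s}{4+s},\qquad \mathbb E\ell^2\le\frac{s^2}2,\qquad \Pr(\ell\ge0.69\,bs)\le(be^{1-b})^{2.3}\quad(b\ge1).\tag{5}$$

*Proof.* Realize each $N_j$ as the value at time $s_j$ of a Brownian field, and run these fields consecutively on a clock $\tau\in[0,s]$. Let $\psi(\tau)$ be the propagated field and $g$ the vacuum beam in the current plane. Diffraction between screens acts unitarily on both, so it changes neither norms nor overlaps.

Within a screen, the mean field $\bar\psi=\mathbb E\psi$ obeys $\bar\psi'=-V\bar\psi$. Put $a=\mathrm{Re}\langle g,\bar\psi(\tau)\rangle$. The Cauchy–Schwarz inequality gives

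$$(1-a)^2=\Big(\int_0^\tau\mathrm{Re}\langle g,V\bar\psi\rangle\Big)^2\le\int_0^\tau\langle g,Vg\rangle\int_0^\tau\langle\bar\psi,V\bar\psi\rangle=\frac\tau2\cdot\frac{1-\|\bar\psi(\tau)\|^2}2\le\frac\tau4(1-a^2).$$

Therefore $a\ge(4-\tau)/(4+\tau)$. Equivalently, $\ell(\tau)=1-\mathrm{Re}\langle g,\psi(\tau)\rangle$ has mean at most $2\tau/(4+\tau)$.

Next, Itô's formula gives $d\ell=\mathrm{Re}\langle Vg,\psi\rangle d\tau+dM$, where $M$ is a martingale. By Lemma 1 the drift is at most 0.69. The quadratic variation of $M$ grows at a rate at most
$$\langle\psi,C\psi\rangle\le0.3\,(1-|\langle g,\psi\rangle|^2)\le0.6\,\ell .$$
Thus $(\mathbb E\ell^2)'\le1.98\,\mathbb E\ell\le\tau$, which proves the second bound.

For the third, let $\beta(\tau)>0$ solve $\beta'=-0.3\beta^2$ with $\beta(s)=\beta_*<1/(0.3s)$. The same two estimates show that $\exp(\beta\ell-0.69\int_0^\tau\beta)$ is a supermartingale. Hence $\mathbb Ee^{\beta_*\ell}\le(1-0.3\beta_*s)^{-2.3}$. Apply Markov's inequality with $0.3\beta_*s=1-1/b$. ∎

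## 5.- Two-mirror tracking systems

### Finite apertures

For $\theta+\varphi_A+\varphi_B\le\pi/2$, define

$$\mathcal F(\theta)=\big[\cos\varphi_A\cos\varphi_B\cos(\theta+\varphi_A+\varphi_B)\big]^2,$$

and set $\mathcal F=0$ otherwise. Here $\sin^2\varphi_A=e^{-2R_A^2/w(0)^2}$ is the power clipped at Alice, and $\sin^2\varphi_B$ is the mean power of $D_{X_L,P_L}g_L$ outside Bob's aperture. Without clipping, $\mathcal F(\theta)=\cos^2\theta$ for $\theta\le\pi/2$.

**Lemma 2.** *Suppose the mirrors follow a guiding ray, whose choice may depend on the medium, and that $\mathbb E\ell\le1-\cos\theta$. Then $\mathbb E\eta\ge(\mathbb E\sqrt\eta)^2\ge\mathcal F(\theta)$.*

*Proof.* Give random fields the real inner product $\mathbb E\,\mathrm{Re}\langle\cdot,\cdot\rangle$. By (4), the unit vectors $UD_{0,p}g_0$ and $e^{i\alpha}D_{X_L,P_L}g_L$ make an angle at most $\theta$. Inserting $\chi_A$ turns the first by $\varphi_A$ and reduces its norm to $\cos\varphi_A$. Inserting $\chi_B$ does the same to the second with $\varphi_B$. By the triangle inequality for angles, when $\mathcal F(\theta)>0$ the clipped vectors have inner product at least $\sqrt{\mathcal F(\theta)}$. That inner product is at most $\mathbb E\sqrt\eta$. ∎

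### Pre-compensation in the emitter

Alice should launch along a ray that ends at the center of Bob's aperture. This choice depends on every screen, so the medium seen from that ray is biased and Proposition 2 does not apply directly. The bias is controlled by

$$v=\frac{40}3\sum_js_j\left[\frac{z_j(L-z_j)}{kLw_j^2}\right]^2 .\tag{6}$$

**Lemma 3.** *Almost surely some guiding ray has $X_L=0$. One can be selected so that the law of its screens $\tilde B$ has a density $\rho$ with respect to the law of $B$, with $\mathbb E\rho^2\le e^v$.*

*Proof.* **Existence.** The fields $\nabla(I_j*B_j)$ are smooth, stationary and Gaussian. By the Borel–Cantelli lemma they are almost surely $O(1+|x|^{1/2})$. Thus $X_L(p)=Lp/k+O(1+|p|^{1/2})$. The continuous map $p\mapsto p-kX_L(p)/L$ sends a large disk into itself. Brouwer's theorem gives a fixed point, at which $X_L=0$.

**The Jacobian.** Let $J=\det[(k/L)\,\partial X_L/\partial p]$. Let $H$ be the block-diagonal matrix of the Hessians $H_j=\nabla\nabla(I_j*\tilde B_j)(0)$. Put $K_{ij}=(z_i-z_j)_+/k$, $\mathbf a_i=z_i/k$ and $\mathbf b_j=1-z_j/L$, each multiplied by the $2\times2$ identity. Differentiating the ray equations gives
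$$(k/L)\,\partial X_L/\partial p=1+\mathbf b^TH(1-KH)^{-1}\mathbf a .$$
Since $KH$ is strictly block triangular, $\det(1-KH)=1$. Sylvester's identity then yields a formula of Gelfand–Yaglom type [15]:
$$J=\det(1+GH),\qquad G=\mathbf a\mathbf b^T-K,\qquad G_{ij}=\frac{\min(z_i,z_j)\,[L-\max(z_i,z_j)]}{kL}.$$
The matrix $G$ is a Brownian-bridge covariance and is therefore positive semidefinite. Note also that $J$ is a function of $\tilde B$ alone.

**Its second moment.** For fixed $p$, the $H_j$ are independent centered Gaussian matrices with covariance $\int\kappa^{\otimes4}e^{-t}d\nu_j$. Three unit vectors $e_1,e_2,e_3$ spaced by $60^\circ$ reproduce isotropic fourth moments. Hence $H_j$ has the law of $\sum_l\xi_{jl}e_le_l^T$, with independent centered Gaussian coefficients. By (3),
$$3\,\mathbb E\xi_{jl}^2=\int|\kappa|^4e^{-t}d\nu_j=\frac{40s_j}{3w_j^4}.$$
The matrix $A_{il,jl'}=G_{ij}\,e_l\cdot e_{l'}$ is positive semidefinite. Expanding in its principal minors,
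$$J=\det(1+\operatorname{diag}(\xi)A)=\sum_S\det A_S\prod_{(j,l)\in S}\xi_{jl}.$$
Distinct monomials are orthogonal, and Hadamard's inequality gives $0\le\det A_S\le\prod_{(j,l)\in S}G_{jj}$. Therefore
$$\mathbb EJ^2\le\prod_{j,l}\big(1+G_{jj}^2\,\mathbb E\xi_{jl}^2\big)\le e^v .$$

**Counting rays.** This step is a Kac–Rice argument [16]. For a measurable set $\mathcal A$ of media, let $\mathcal N(y)$ be the mean number of $p$ with $X_L(p)=y$ and $\tilde B\in\mathcal A$. The shear $B_j(x)\mapsto B_j(x+yz_j/L)$ preserves the law of the medium. It maps rays ending at $y$ to rays ending at 0 and leaves $\tilde B$ unchanged. Hence $\mathcal N$ is constant.

The area formula on a unit square $\Sigma$ now gives
$$\mathcal N(0)=(L/k)^2\int\mathbb E\big[\mathbf 1_\Sigma(X_L(p))\,\mathbf 1_{\mathcal A}(\tilde B)\,|J(\tilde B)|\big]d^2p=\mathbb E\big[\mathbf 1_{\mathcal A}(B)\,|J(B)|\big].$$
For the last equality, $X_L(p)-Lp/k$ is a function of $\tilde B$, and $\tilde B$ has the law of $B$ for each $p$. The integral over $p$ can therefore be done first.

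In particular, the number of rays ending at 0 is almost surely finite. Select the first in lexicographic order of $p$. The probability that its screens lie in $\mathcal A$ is at most $\mathcal N(0)$. Thus $\rho$ exists and $\rho\le|J|$. ∎

The lemma does not require the connecting ray to be unique, so it remains valid when caustics form.

**Theorem 1.** *Let $\delta=\sqrt{e^v-1}$ and*
$$\Lambda=(1-\delta)\frac{2s}{4+s}+\delta s,$$
*and suppose that $\delta\le1$ and $\Lambda\le1$. With one FSM at each terminal,*

$$\mathbb E\eta_E\ge\mathcal F\big(\arccos(1-\Lambda)\big),\qquad \sin^2\varphi_B=e^{-2R_B^2/w(L)^2}.\tag{7}$$

*Without clipping, $\mathbb E\eta_E\ge(1-\Lambda)^2$, and for $b\ge1$,*
$$\Pr\big(\sqrt{\eta_E}\le1-0.69\,bs\big)\le e^{v/2}(be^{1-b})^{1.15}.$$

*Proof.* Follow the ray of Lemma 3. Its mean loss is $\mathbb E[\rho\ell]$, where the expectation is under the unbiased law. Since $\mathbb E\rho=1$, we have $\mathbb E(\rho-1+\delta)^2\le2\delta^2$. By Cauchy–Schwarz and (5),
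$$\mathbb E[\rho\ell]=(1-\delta)\,\mathbb E\ell+\mathbb E[(\rho-1+\delta)\ell]\le\Lambda .$$
Lemma 2 gives (7). Without clipping, $\sqrt{\eta_E}\ge1-\ell$ for each medium. The last claim follows from (5) and $\mathbb E[\rho\mathbf 1_{\mathcal A}]\le e^{v/2}\Pr(\mathcal A)^{1/2}$. ∎

### Compensation in the receiver

This arrangement needs no return beacon. Its drawback is that the beam wanders across Bob's aperture.

**Theorem 2.** *For $s<4$, with two FSMs in the receiver,*

$$\mathbb E\eta_R\ge\mathcal F\Big(2\arctan\frac{\sqrt s}2\Big),\qquad \sin^2\varphi_B=e^{-2R_B^2/W^2},\qquad W^2=w(L)^2+40\sum_j\frac{s_j(L-z_j)^2}{k^2w_j^2}.\tag{8}$$

*Without clipping, and for $b\ge1$,*

$$\mathbb E\eta_R\ge\Big(\frac{4-s}{4+s}\Big)^2,\qquad \Pr\big(\sqrt{\eta_R}\le1-0.69\,bs\big)\le(be^{1-b})^{2.3}.\tag{9}$$

*Moreover, without clipping, $\mathbb E\eta_R=1-s+o(s)$ as the strength of a given turbulence profile tends to zero.*

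*Proof.* Follow the ray with $p=0$. Its kicks are independent isotropic Gaussian vectors, and (3) gives $\mathbb E|q_j|^2=20s_j/w_j^2$. Since $X_L=\sum(L-z_j)q_j/k$, the mean intensity of $D_{X_L,P_L}g_L$ is Gaussian with radius $W$. Also $\cos(2\arctan(\sqrt s/2))=(4-s)/(4+s)$. Proposition 2 and Lemma 2 give (8) and (9).

For the last claim, multiply all screens by $\varepsilon$. Almost surely $\tilde Ug_0=g_L+\varepsilon f+o(\varepsilon)$ in $L^2$, where $f$ is the sum of the vectors $iN_jg_{z_j}$ propagated in vacuum to $L$. Thus $f$ contains only orders $m\ge2$, and $\varepsilon^2\mathbb E\|f\|^2=s$.

The squared distance from $\tilde Ug_0$ to the smooth family $\{e^{i\alpha}D_{X,P}g_L\}$ is $2-2\sqrt{\eta_R}$. The tangent space of this family at $g_L$ lies in orders 0 and 1, so it is orthogonal to $f$. Hence $1-\eta_R=\varepsilon^2\|f\|^2+o(\varepsilon^2)$. Fatou's lemma gives $\mathbb E\eta_R\le1-s+o(s)$, and (9) gives the reverse inequality. ∎

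Bound (9) is a rigorous counterpart of the Maréchal approximation, and it lies within 2.2 % of $e^{-s}$ for $s\le1$. By Proposition 1, tracking divides the loss by exactly six in the weak-turbulence limit. The tracked lower bound exceeds the untracked upper bound for all $0<s<4-\sqrt{8/3}\approx2.37$.

Two extensions follow directly.

1. **Inner and outer scales.** Bounds (7)–(9) hold unchanged for any isotropic spectrum below the Kolmogorov one, such as the von Kármán spectrum. Indeed $V$, $C$, $\mathbb E\xi_{jl}^2$ and $\mathbb E|q_j|^2$ can only decrease.

2. **Delay in the receiver.** Let $R_A=\infty$, and let screen $j$ translate by $y_j$ while Bob holds his previous optimal setting. Averaging the screens from last to first gives $\mathbb E[U_{\rm old}^\dagger U_{\rm new}]=\exp[-\frac12\sum\mathcal D_j(y_j)]=:\cos\theta_d$. Extend Bob's clipped mode to unit norm by an auxiliary orthogonal component, and use the triangle inequality as in Lemma 2. The mean coupling is then at least $\cos^2(\arccos\sqrt{\mathcal F}+\theta_d)$, with $\mathcal F$ from (8), provided this angle is at most $\pi/2$.

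### Selecting a technique

Consider a uniform path with Rytov variance $\sigma_R^2=1.23\,C_n^2k^{7/6}L^{11/6}$, divided into $n\ge4$ equal slabs with central screens. Use the confocal beam
$$w^2=(L/k)(1+\zeta^2),\qquad \zeta=2z/L-1 .$$
At 850 nm and 1.65 km its launch diameter is 42 mm, close to the 40 mm of [1]. At 5 km it is 74 mm.

By (2), $s_j=(\gamma/1.23)\,\sigma_R^2(1+\zeta_j^2)^{5/6}/n$. The average of $\zeta_j^2$ lies in $[5/16,1/3]$, and that of $(1-\zeta_j^2)^2$ is $8/15+7/(15n^4)$. Bound the concave function $(1+y)^{5/6}$ below by its chord on $[0,1]$ and above by Jensen's inequality. In (6) and (8), bound the negative powers of $1+\zeta_j^2$ by one. This gives

$$0.23\,\sigma_R^2\le s\le0.237\,\sigma_R^2,\qquad v\le0.083\,\sigma_R^2,\qquad W^2\le\frac{2L}k(1+1.24\,\sigma_R^2).\tag{10}$$

With large apertures, tracking therefore gives a proven gain up to $\sigma_R^2=9.9$, well inside the strong-scintillation regime. Table 1 evaluates the bounds using (10).

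| $C_n^2$ (m$^{-2/3}$) | $L$ (km) | $\sigma_R^2$ | No tracking, unclipped | Emitter, unclipped | Receiver, unclipped | Emitter, 8 cm | Receiver, 8 cm |
|---|---|---|---|---|---|---|---|
| $10^{-15}$ | 2.45 | 0.21 | ≤ 0.78 | ≥ 0.94 | ≥ 0.95 | ≥ 0.89 | ≥ 0.85 |
| $10^{-15}$ | 5.00 | 0.77 | ≤ 0.49 | ≥ 0.78 | ≥ 0.83 | ≥ 0.45 | ≥ 0.20 |
| $10^{-14}$ | 1.65 | 1.01 | ≤ 0.42 | ≥ 0.72 | ≥ 0.78 | ≥ 0.69 | ≥ 0.57 |
| $10^{-14}$ | 2.45 | 2.07 | ≤ 0.26 | ≥ 0.43 | ≥ 0.61 | ≥ 0.34 | ≥ 0.09 |
| $10^{-14}$ | 4.00 | 5.10 | ≤ 0.13 | – | ≥ 0.28 | – | – |

*Table 1: Mean single-mode coupling at 850 nm. The last two columns assume a receiver aperture 8 cm in diameter and no clipping at the emitter. A dash means that the bound is uninformative.*

The first and third rows are the limits of receiver compensation given in [1]. At those distances two FSMs in Bob deliver at least 85 % and 57 % of the light into a single mode. A designer can select this simpler technique whenever (8) meets the link budget. Otherwise, (7) and (8) give sufficient conditions for pre-compensation or for a larger telescope.

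Interruptions can be bounded as well. For receiver compensation without clipping, (9) gives $\Pr(\eta_R\le0.5)<4\times10^{-6}$ in the first row and $\Pr(\eta_R\le0.1)<0.019$ in the third.

As an illustration of (1), assume $\mu=0.5$, $e_d=0.01$, $Y_0=10^{-5}$, $f_{\rm EC}=1.2$, and a combined extinction, optics and detector efficiency of 0.05. Pre-compensation in the fourth row with the 8 cm receiver then gives at least 1.9 Mbps at a 1 GHz clock. This is a projection from assumed parameters, and it omits dead time and finite-key effects.

## 6.- Conclusions

Explicit guarantees of single-mode coupling have been derived for emitter and receiver tracking, in place of the beam-diameter criterion. They hold for any number of phase screens and use neither a weak-fluctuation expansion nor an assumed fading distribution. The receiver bound is exact to first order and remains informative in strong scintillation. The emitter bound accounts for the dependence of the launch direction on the whole atmosphere.

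The results assume paraxial propagation, independent Gaussian screens and trackers that find the maximum coupled power. Centroid-based control, sensor noise and the chromatic error of a beacon at another wavelength are not covered.

## References

[1] A. Carrasco-Casado, M.-J. García-Martínez, N. Denisenko, V. Fernández, arXiv:1506.07946 (2015).

[2] "Optimising the interconnection of free-space to fibre quantum networks", EPJ Web Conf. 198, 00007 (2019).

[3] K. Park et al., arXiv:2607.24118 (2026).

[4] A. Scriminich et al., Quantum Sci. Technol. 7, 045029 (2022).

[5] D. Vasylyev, W. Vogel, A. A. Semenov, Phys. Rev. A 97, 063852 (2018).

[6] M. Ghalaii, S. Pirandola, Commun. Phys. 5, 38 (2022).

[7] K. S. Kravtsov, A. K. Zhutov, I. V. Radchenko, S. P. Kulik, arXiv:1811.07034 (2018).

[8] K. Kravtsov, arXiv:2605.30304 (2026).

[9] R. J. Noll, J. Opt. Soc. Am. 66, 207 (1976).

[10] H.-K. Lo, X. Ma, K. Chen, Phys. Rev. Lett. 94, 230504 (2005).

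[11] J. M. Martin, S. M. Flatté, Appl. Opt. 27, 2111 (1988).

[12] J. H. Shapiro, A. L. Puryear, J. Opt. Commun. Netw. 4, 947 (2012).

[13] L. C. Andrews, R. L. Phillips, *Laser Beam Propagation through Random Media*, 2nd ed., SPIE (2005).

[14] E. J. Heller, J. Chem. Phys. 75, 2923 (1981).

[15] I. M. Gelfand, A. M. Yaglom, J. Math. Phys. 1, 48 (1960).

[16] J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley (2009).
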